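\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\RS}{\mathsf{RS}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\DFRI}{\textsf{DEEP-FRI}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cov}{cov}

\begin{document}
\title{A Square-Root DEEP Theorem,\\ and Why One Must Sample Outside the Box}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The DEEP theorem of [Ben-Sasson, Goldberg, Kopparty, Saraf, 2019] says that, after one out-of-domain sample, a random combination of words preserves distance from a Reed-Solomon (RS) code up to its list decoding radius. For degree bound $d$, field size $q$ and list size $L$, its error bound is at least $L(d/q)^{1/3}$. Recent protocols avoid the cube root by taking more samples.

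First, we show that a single sample gives error $O(L\sqrt{d/q}+n/q)$ for every RS code of length $n$, in every characteristic. The conclusion is mutual correlated agreement with no loss in distance. For curves of degree $\ell$ the main term is $O(L\sqrt{\ell d/q})$. The resulting requirement $q\gg \ell L^2d$ is sharp: there are codes with $q=\Theta(\ell L^2d)$ on which the test almost always fails.

Second, we show that the sample cannot be dropped: for RS codes, small lists do not imply a proximity gap with error $\poly(n,L)/q$, even with constant slack in the radius. For every $c$ we give constant-rate RS codes with constant list size on which the error is $\Omega(n^c/q)$ without the sample and $O(1/q)$ with it. These codes are over exponentially large binary fields. The main ingredient is a list decoding theorem, far beyond the Johnson radius, for RS codes evaluated on a generic linear subspace.

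Finally, we deduce better soundness for the unmodified \DFRI\ protocol.
\end{abstract}

\section{Introduction}

Proximity tests for Reed-Solomon codes, such as \textsf{FRI}~\cite{FRI}, repeatedly replace several words by one random combination of them. Their soundness depends on how often this step turns words that are far from the code into a word that is close to it.

Let $V$ be the code of polynomials of degree less than $d$, evaluated on a set $D\subseteq\F_q$ of size $n$ (the ``box''), and let $\rho=d/n$. Given $u_0,\dots,u_\ell\in\F_q^D$, put $u_x=\sum_i x^iu_i$. One would like to show that if $u_x$ is $\delta$-close to $V$ for more than a small fraction of $x\in\F_q$, then all the $u_i$ agree with codewords on one common set of density about $1-\delta$. This conclusion is called \emph{correlated agreement}, and the small fraction is the \emph{error}. \emph{Mutual} correlated agreement~\cite{WHIR} asks, moreover, that the common set can be taken to be the set on which $u_x$ agrees with its nearby codeword.

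\subsection{The DEEP theorem and later work}

Ben-Sasson, Goldberg, Kopparty and Saraf~\cite{DEEP} added one step before $x$ is chosen. The verifier samples $z\in\F_q$, and the prover answers with a polynomial $B_z(X)$ of degree at most $\ell$. The word $u_x$ must then be close to a codeword $P$ with $P(z)=B_z(x)$. Suppose $V$ has list size $L$ at radius $\delta$. For $\ell=1$, their main theorem \cite[Theorem~4.1]{DEEP} gives correlated agreement on a set of density $1-\delta-\epsilon$, with error
\begin{equation}\label{eq:old}
\max\left(2L\left(\frac dq+\epsilon\right)^{1/3},\ \frac{4}{\epsilon^2q}\right).
\end{equation}
For every $\epsilon$ this is at least $L(d/q)^{1/3}$, and also at least $q^{-1/7}$.

Later work has taken two directions. The first removes the sample. This is possible up to the Johnson radius~\cite{BCIKS,BCHKS,Hab}, where the best known error at radius $1-\sqrt\rho-\eta$ is $O_\rho(\ell n/(\eta^3q))$~\cite{DKT,LXYZ}. It is possible up to capacity for random evaluation domains~\cite{GG}. Following the list decoder of Brakensiek et al.~\cite{BCPZZ}, it is also possible up to radius $1-\rho-\eta$ on every domain in large characteristic, with error $n^{O_\eta(1)}/q$~\cite{Jer,HKS,DKT}. The exponent in that bound is large, and it does not improve when the lists are small. In small characteristic, lists beyond the Johnson radius can be superpolynomial~\cite{AGG,Zhu}.

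The second direction keeps the list size as a parameter and takes more samples. Bloemen and Garreta~\cite{BG} use several samples to base soundness on list decodability. Cascudo et al.~\cite{ListFold} use three samples of a multilinear extension to obtain mutual correlated agreement with error $(L\log_2d+n)/q$. These protocols have smaller error than we obtain here, but they change the test. For the original test we know of no improvement to the cube root that holds up to the list decoding radius of an arbitrary RS code.

\subsection{From a cube root to a square root}

Our first result, Theorem~\ref{thm:main}, replaces \eqref{eq:old} by
\begin{equation}\label{eq:new}
O\left(L\sqrt{\frac{\ell d}{q}}+\frac{\ell\cdot\min(n,1/\epsilon)}{q}\right).
\end{equation}
It needs no assumption on the domain or the characteristic, it allows $\epsilon=0$, and it gives mutual correlated agreement. For instance, the explicit prime-field codes of Yuan and Zhu~\cite{YZ} have $L\le1/\eta$ at radius $1-\rho-\eta$, so for lines one sample gives them error $O(\eta^{-1}\sqrt{n/q})$.

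The cube root in \eqref{eq:old} comes from counting triples of codewords. We instead view the table of answers $z\mapsto B_z$ as a received word for the RS code of length $q$, whose rate $d/q$ is tiny. A codeword that matches a fraction $\mu\gg\sqrt{d/q}$ of the answers is within the Johnson radius of this long code, however large $\delta$ is. Interpolation therefore places most such codewords on a surface of low degree. We then return to the box $D$ to count them. The change of domain matters: counting on the long code costs a factor $1/\mu$ and gives a cube root again.

Write $\xi=\ell L^2d/q$, so that the main term of \eqref{eq:new} is $\sqrt\xi$. Lemma~\ref{lem:tight1} gives codes with error at least $\xi/4$. When $\ell\approx L$ they have error close to $1$ and $\xi\le4$, so our theorem identifies, up to a constant, the value of $\xi$ at which the test becomes sound. For $\ell=1$, Lemma~\ref{lem:tight2} shows the same for all arguments that, like ours and that of~\cite{DEEP}, use list decoding only for words on the line. We do not determine the exact error for small $\xi$.

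\subsection{Can the sample be dropped?}

The strongest conceivable improvement of the DEEP theorem would say that list size $L$ implies correlated agreement at about the same radius, with error $\poly(n,L)/q$ and with no sample at all. For RS codes the converse implication is known~\cite{CS,BCHKS}. The forward implication is known at the smaller radius $1-\sqrt{1-\delta}$~\cite{GCXK}. See~\cite{ABF} for a survey.

Our second result, Theorem~\ref{thm:sep}, shows that this statement is false for RS codes. For every $c$ there are a constant $\alpha>0$ and constant-rate RS codes over binary fields with the following properties. The list size at radius $1-\alpha/2$ is constant. Yet there is a line on which $\Omega(n^c)$ words have agreement $\alpha$ with the code, while its slope has agreement at most $\alpha/128$. One sample reduces the error on this line to $O(1/q)$.

The line is built from subspace polynomials, following~\cite{BKR,DEEP,BCHKS}; the idea of obtaining $n^c$ close words in this way is from~\cite{BCHKS}. What is new is the bound on the list size. Theorem~\ref{thm:generic} implies that an RS code of constant rate $\rho$, evaluated on a generic $\F_2$-subspace, has constant list size at radius $1-O(\rho)$. Our fields are exponentially large. Lemma~\ref{lem:small} gives a weaker separation over fields of size $O(n^2)$.

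\paragraph{Organization of the rest of the paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} proves the square-root theorem and discusses its tightness. Section~\ref{sec:sep} shows that the sample is necessary. Section~\ref{sec:fri} applies the square-root theorem to \DFRI.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Codes}
We write $\Delta$ for relative Hamming distance, and $V=\RS[\F_q,D,d]$ for the polynomials of degree less than $d$, identified with their evaluations on $D$. Here $1\le d\le n=|D|$. Let $V_{z,y}=\{P\in V\mid P(z)=y\}$. The code is \emph{$(\delta,L)$-list-decodable} if every word has at most $L$ codewords at distance at most $\delta$. We always assume $0\le\delta\le1-d/n$, and set
\[
A=\lceil(1-\delta)n\rceil\ge d,\qquad \Lambda=\frac{n-d+1}{A-d+1}\ge1 .
\]

\begin{claim}\label{clm:Lambda}
If $V$ is $(\delta,L)$-list-decodable then $\Lambda\le2L$.
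\end{claim}
\begin{proof}
Let $F$ have degree $d-1$ and $d-1$ roots in $D$. Among the other points of $D$ choose $\lfloor\Lambda\rfloor$ disjoint blocks of size $A-d+1$. Take a word that is zero at the roots and equals a different scalar multiple of $F$ on each block. Each of these multiples agrees with it on at least $A$ points, so $\lfloor\Lambda\rfloor\le L$.
\end{proof}

\paragraph{Curves and pretenders}
Fix $\ell\ge1$ and $u_0,\dots,u_\ell\in\F_q^D$. A \emph{pair} is an element $(x,P)\in\F_q\times V$. Its agreement set is $S(x,P)=\{a\in D\mid P(a)=u_x(a)\}$, and the pair is \emph{close} if $|S(x,P)|\ge A$. A \emph{codeword curve} is a tuple $\gamma=(P_0,\dots,P_\ell)\in V^{\ell+1}$. We write
\[
\gamma_x=\sum_ix^iP_i,\qquad C(\gamma)=\{a\in D\mid u_i(a)=P_i(a)\text{ for all }i\}.
\]
The pair $(x,P)$ \emph{lies on} $\gamma$ if $P=\gamma_x$. In that case $C(\gamma)\subseteq S(x,P)$.

\begin{definition}[Pretender]
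Let $\epsilon\ge0$. A close pair $(x,P)$ is an \emph{$\epsilon$-pretender} if $|S(x,P)\setminus C(\gamma)|>\epsilon n$ for every codeword curve $\gamma$ on which it lies.
\end{definition}

Thus mutual correlated agreement holds at $x$ if there is no $0$-pretender $(x,P)$. The next claim is standard.

\begin{claim}\label{clm:kappa}
The number of $\epsilon$-pretenders on any one codeword curve is at most
\[
\kappa=\ell\left(1+\frac{\delta n}{\lfloor\epsilon n\rfloor+1}\right).
\]
\end{claim}
\begin{proof}
Let $C=C(\gamma)$ and $g=\max(\lfloor\epsilon n\rfloor+1,\ A-|C|)$. The agreement set of a pretender on $\gamma$ has at least $g$ points outside $C$. A point outside $C$ belongs to $S(x,\gamma_x)$ for at most $\ell$ values of $x$. So there are at most $\ell(n-|C|)/g\le\ell(n-A+g)/g\le\kappa$ pretenders on $\gamma$.
\end{proof}

\paragraph{Plane curves}
We use B\'ezout's theorem on $\mathbb P^1\times\mathbb P^1$: over any field $K$, two coprime polynomials $G,E\in K[X,Y]$ have at most $\deg_XG\cdot\deg_YE+\deg_YG\cdot\deg_XE$ common zeros.

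\section{The Square-Root DEEP Theorem}\label{sec:main}

Throughout this section, $B_z\in\F_q[X]$ is an arbitrary polynomial of degree at most $\ell$ for each $z\in\F_q$.

\begin{theorem}[Square-root DEEP theorem]\label{thm:main}
Let $V=\RS[\F_q,D,d]$ be $(\delta,L)$-list-decodable, let $u_0,\dots,u_\ell\in\F_q^D$, and let $\epsilon\ge0$. Then
\begin{equation}\label{eq:main}
\Pr_{x,z\in\F_q}\big[\text{some $\epsilon$-pretender $(x,P)$ has }P(z)=B_z(x)\big]\le71L\sqrt{\frac{\ell d}q}+\frac{2\kappa}q .
\end{equation}
Consequently, if $\Pr_{x,z}[\Delta(u_x,V_{z,B_z(x)})\le\delta]$ exceeds the right-hand side, then $u_0,\dots,u_\ell$ agree with codewords on a common set of size at least $(1-\delta-\epsilon)n$.
\end{theorem}

We deduce this from a statement that does not mention list decoding. Define the \emph{outside agreement} of a pair as $\mu(x,P)=\Pr_z[P(z)=B_z(x)]$.

\begin{theorem}[Counting form]\label{thm:count}
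Every set $\mathcal P$ of $M$ $\epsilon$-pretenders satisfies
\[
\sum_{(x,P)\in\mathcal P}\mu(x,P)\le8M\sqrt{d/q}+44\sqrt{\ell\Lambda dM}+2\kappa .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal P$ consist of all $\epsilon$-pretenders. The probability in \eqref{eq:main} is at most $\frac1q\sum_{\mathcal P}\mu(x,P)$. Now use $M\le qL$, $\Lambda\le2L$ and $8+44\sqrt2<71$. Under the hypothesis of the last sentence of the theorem, some close pair is not a pretender, and this gives a curve with $|C(\gamma)|\ge A-\epsilon n$.
\end{proof}

Call $(x,P)$ a \emph{root} of $R\in\F_q[X,Z,Y]$ if $R(x,Z,P(Z))$ is the zero polynomial. Call $R$ a \emph{$b$-surface} if it is nonzero, has no nonconstant factor in $\F_q[X]$, and satisfies $\deg_YR\le b$ and $\deg_XR\le\ell b$.

\subsection{Interpolating outside the box}

To keep the degree low we interpolate through a random subset of the answers. This device is familiar from low-degree testing~\cite{AS} and incidence geometry~\cite{GK}.

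\begin{lemma}\label{lem:outside}
Let $8\sqrt{d/q}\le\mu\le1$, and consider any set of pairs of outside agreement at least $\mu$. For some $b\le10/\mu$, at least $7/8$ of them are roots of a single $b$-surface.
\end{lemma}
\begin{proof}
Let $b=2\lceil4/\mu\rceil$, so $8/\mu\le b\le10/\mu$. Choose a uniformly random set $\Omega\subseteq\F_q$ of size $b^2d/2$, which is at most $50d/\mu^2\le q$. For a pair $(x,P)$ in our set, the number of $z\in\Omega$ with $P(z)=B_z(x)$ is hypergeometric. Its mean is $\nu\ge4bd\ge32$ and its variance is at most $\nu$. By Chebyshev's inequality it is less than $2bd$ with probability at most $4/\nu\le1/8$. Fix $\Omega$ such that this number is at least $2bd$ for at least $7/8$ of the pairs.

We look for $R\ne0$ with $\deg_XR\le\ell b$, $\deg_ZR<bd$ and $\deg_YR<b$, such that
\begin{equation}\label{eq:interp}
R(X,z,B_z(X))=0\qquad\text{for all }z\in\Omega .
\end{equation}
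The left-hand side has degree less than $2\ell b$ in $X$. So there are at most $2\ell b|\Omega|=\ell b^3d$ homogeneous linear conditions on $(\ell b+1)b^2d$ unknowns, and $R$ exists. Dividing $R$ by its factors in $\F_q[X]$ preserves \eqref{eq:interp} and makes it a $b$-surface. For each of the pairs above, $R(x,Z,P(Z))$ has degree less than $2bd$ and at least $2bd$ zeros, so it vanishes identically.
\end{proof}

\subsection{Counting inside the box}

The next lemma follows the lifting method of~\cite{BCIKS,BCHKS}. A count of the same shape appears in the Johnson-range analysis of~\cite[Section~4]{LXYZ}, which matches the RS bound of~\cite{DKT}. We need it for a surface that was not obtained from $u_0,\dots,u_\ell$, and at an arbitrary radius, so we give a full proof.

\begin{lemma}\label{lem:inside}
For every $b$-surface $R$ there are at most $b$ codeword curves such that all but at most $4\ell\Lambda db^2$ of the close roots of $R$ lie on one of them.
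\end{lemma}
\begin{proof}
Every root of $R$ is a root of an irreducible factor $R_1$. This factor has $b_1:=\deg_YR_1\ge1$, since otherwise $X-x$ would divide it. The $Y$-degrees of the factors add up to at most $b$. So it suffices to show that all but $4\Lambda db_1h$ of the close roots of $R_1$ lie on one codeword curve, where $h=\ell b$.

Write $R_1=G(X,Z,Y^\pi)$, where $\pi\ge1$ is the largest power of the characteristic for which this is possible. Then $G$ is irreducible, $g:=\deg_YG=b_1/\pi$, and $H:=\partial G/\partial Y\ne0$. We regard $G$ and $H$ as polynomials in $X,Y$ over $K=\F_q(Z)$. By Gauss's lemma, $G$ is still irreducible. A root $(x,P)$ of $R_1$ gives a zero $(x,F)\in K^2$ of $G$, where $F=P^\pi$ has degree at most $k:=\pi(d-1)$. Distinct roots give distinct zeros.

\emph{Taylor coefficients.} Expand
\[
G(X,Z+T,Y+W)=\sum_{r,s\ge0}G_{r,s}T^rW^s,\qquad F(Z+T)=F+\sum_{j=1}^kF_jT^j .
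\]
Each $G_{r,s}\in K[X,Y]$ has $X$-degree at most $h$ and $Y$-degree at most $g$, and $G_{0,1}=H$. For $1\le j\le k$, the coefficient of $T^j$ in the identity $G(x,Z+T,F(Z+T))=0$ reads
\[
H(x,F)\,F_j=-\sum_{2r+s\ge2}\ \sum_{j_1+\dots+j_s=j-r}G_{r,s}(x,F)\,F_{j_1}\cdots F_{j_s}.
\]
Here the $j_i$ are positive, and hence smaller than $j$. Define $N_j\in K[X,Y]$, independently of the root, by the recursion
\[
N_j=-\sum_{2r+s\ge2}\ \sum_{j_1+\dots+j_s=j-r}G_{r,s}\,H^{2r+s-2}\,N_{j_1}\cdots N_{j_s}.
\]
Note that $(2r+s-2)+\sum_i(2j_i-1)=2j-2$. By induction, $N_j(x,F)=H(x,F)^{2j-1}F_j$ at every root, and $N_j$ has $X$-degree at most $(2j-1)h$ and $Y$-degree at most $(2j-1)g$.

\emph{One equation for each point of the box.} For $a\in D$ let
\[
E_a=H^{2k}\Big(Y-\big(\textstyle\sum_iX^iu_i(a)\big)^\pi\Big)+\displaystyle\sum_{j=1}^kH^{2k-2j+1}N_j\cdot(a-Z)^j .
\]
Since $F(a)=F+\sum_jF_j\cdot(a-Z)^j$, every root satisfies
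\begin{equation}\label{eq:Ea}
E_a(x,F)=H(x,F)^{2k}\,\big(P(a)-u_x(a)\big)^\pi .
\end{equation}
Also $\deg_XE_a\le2kh+\ell\pi$ and $\deg_YE_a\le2kg+1$. Let $D_0=\{a\in D\mid G\text{ divides }E_a\}$.

Suppose first that $|D_0|\ge d$. Fix $d$ points of $D_0$, and let $P_i\in V$ interpolate $u_i$ on them. By \eqref{eq:Ea}, a root with $H(x,F)\neq0$ has $P=u_x$ at these points, so it lies on the curve $(P_0,\dots,P_\ell)$. Since $G$ and $H$ are coprime, at most $2gh\le4\Lambda db_1h$ roots remain.

Suppose next that $|D_0|\le d-1$. For $a\notin D_0$, the number of common zeros of $G$ and $E_a$ is at most
\[
h(2kg+1)+g(2kh+\ell\pi)=4(d-1)b_1h+h+\ell b_1\le4db_1h .
\]
By \eqref{eq:Ea}, each close root is such a zero for at least $A-|D_0|$ points $a\notin D_0$. So the number of close roots is at most
\[
\frac{n-|D_0|}{A-|D_0|}\cdot4db_1h\le4\Lambda db_1h.\qedhere
\]
\end{proof}

\subsection{Proof of the counting form}

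\begin{proof}[Proof of Theorem~\ref{thm:count}]
Assume $M\ge1$ and set $\mu_0=\max\big(8\sqrt{d/q},\ 22\sqrt{\ell\Lambda d/M}\big)$. If $\mu_0\ge1$ the sum is at most $M\mu_0$ and we are done, so assume $\mu_0<1$.

For a codeword curve $\gamma=(P_0,\dots,P_\ell)$, let $Z_\gamma$ be the set of $z$ with $\sum_iP_i(z)X^i=B_z(X)$. For $z\notin Z_\gamma$, at most $\ell$ values of $x$ have $\gamma_x(z)=B_z(x)$. Hence every $\mathcal X\subseteq\F_q$ satisfies
\begin{equation}\label{eq:curve}
\sum_{x\in\mathcal X}\mu(x,\gamma_x)\le|\mathcal X|\cdot\frac{|Z_\gamma|}q+\ell .
\end{equation}
Call $\gamma$ \emph{heavy} if $|Z_\gamma|\ge\mu_0q/2$. Let $t$ be the number of heavy curves, and let $\sigma$ be the sum of $|Z_\gamma|/q$ over them, so $t\le2\sigma/\mu_0$. Distinct curves have $|Z_\gamma\cap Z_{\gamma'}|<d$. Applying Cauchy--Schwarz to the number of heavy $\gamma$ with $z\in Z_\gamma$ gives
\[
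\sigma^2\le\sigma+t^2d/q\le\sigma+\sigma^2/16 .
\]
Thus $\sigma\le16/15$ and $t\le3/\mu_0$. By \eqref{eq:curve} and Claim~\ref{clm:kappa}, the pretenders on heavy curves contribute at most $\kappa\sigma+\ell t\le2\kappa+3\ell/\mu_0$ to the sum.

Let $N(\mu)$ be the number of pairs in $\mathcal P$ that lie on no heavy curve and have outside agreement at least $\mu$. Take $\mu\in[\mu_0,1]$. By \eqref{eq:curve}, a curve that is not heavy carries at most $2\ell/\mu$ of these pairs. Lemmas~\ref{lem:outside} and~\ref{lem:inside} now give, for some $b\le10/\mu$,
\[
\tfrac78N(\mu)\le4\ell\Lambda db^2+\frac{2\ell b}\mu\le\frac{420\,\ell\Lambda d}{\mu^2}.
\]
So the pairs on no heavy curve contribute $\int_0^1N(\mu)\,d\mu\le M\mu_0+480\,\ell\Lambda d/\mu_0$. The whole sum is at most
\[
M\mu_0+22^2\,\ell\Lambda d/\mu_0+2\kappa,
\]
and the choice of $\mu_0$ completes the proof.
\end{proof}

\subsection{Tightness of the field size}

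Let $Q$ be a prime power, $q=Q^r$ and $\Tr(Z)=\sum_{i<r}Z^{Q^i}$. Our first example adapts the trace construction of \cite[Lemma~3.3]{DEEP}.

\begin{lemma}[Tightness for curves]\label{lem:tight1}
Let $Q,r\ge3$ and let $\ell$ divide $Q-1$. Take $D=\F_q$, $d=q/Q^3+1$, $\delta=1-1/Q$ and $\epsilon=1/(2Q)$. Then $V$ is $(\delta,L)$-list-decodable with $L=Q+1$. For suitable words and answers, the probability in \eqref{eq:main} is at least
\[
\frac\ell Q\ \ge\ \frac14\cdot\frac{\ell L^2d}q .
\]
\end{lemma}
\begin{proof}
A list of size $t$ gives $t$ sets of density $1/Q$ whose pairwise intersections have density at most $1/Q^3$. By Cauchy--Schwarz, $t^2/Q^2\le t/Q+t(t-1)/Q^3$, that is, $t\le Q+1$.

Let $u_x=Z^{q/Q}+x^\ell Z^{q/Q^2}$ and $B_z(X)=z^{q/Q}+X^\ell z^{q/Q^2}$. The word $u_\ell$ agrees with any codeword on at most $q/Q^2$ points, so every close pair is an $\epsilon$-pretender. There are $\ell(q-1)/(Q-1)\ge\ell q/Q$ elements of the form $x=y^{(Q-1)/\ell}$ with $y\ne0$. For such an $x$, choose $\beta$ with $\beta^{q/Q^2}=1/y$. For every $z$, the polynomial
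\[
P=u_x-y^Q\,\Tr(\beta(Z-z))
\]
has degree at most $q/Q^3$. It agrees with $u_x$ on $q/Q$ points, one of which is $z$. Finally, $L^2d/q\le2(Q+1)^2/Q^3\le4/Q$.
\end{proof}

Here $\kappa/q\to0$ as $r\to\infty$. Taking $\ell=Q-1$ shows that none of the three exponents in the requirement $q\gg\ell L^2d$ can be lowered on its own. Taking $\ell=1$ shows that a single sample cannot achieve error $O((Ld+\kappa)/q)$.

The proof of Theorem~\ref{thm:main} uses only that $\Lambda\le2L$ and that each $u_x$ has at most $L$ nearby codewords. Under these hypotheses the requirement is sharp for lines as well.

\begin{lemma}[Tightness for lines]\label{lem:tight2}
Let $Q$ be sufficiently large and $r\ge2$. Take $\ell=1$, $D=\F_q$, $d=q/Q^2+1$, $\delta=1-1/(2Q)$ and $\epsilon=1/(4Q)$, so that $\Lambda\le3Q$. For suitable words and answers, every $u_x$ has exactly $Q$ codewords within distance $\delta$, and the probability in \eqref{eq:main} is $1$.
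\end{lemma}
\begin{proof}
Let $k=q/Q^2$. Choose $u_0:\F_q\to\F_Q$ uniformly at random, and let $u_1=Z^{q/Q}$. We have $\Tr(x^QZ)=xZ^{q/Q}+T_x(Z)$ with $\deg T_x\le k$. So $u_x=g_x-T_x$, where $g_x=u_0+\Tr(x^QZ)$ is, for each $x$, a uniformly random $\F_Q$-valued function. We claim that with positive probability the following hold for all $x$:
\begin{enumerate}
\item $g_x$ takes each value in $\F_Q$ at least $kQ/2$ times;
\item no nonconstant polynomial of degree at most $k$ agrees with $g_x$ on $kQ/4$ or more points.
\end{enumerate}
By the Chernoff bound, the first fails with probability at most $kQ^3e^{-kQ/8}$. A polynomial violating the second takes values in $\F_Q$ on at least $k+1$ points, so there are at most $\binom q{k+1}Q^{k+1}\le(eQ^3)^{2k}$ candidates. Each takes values in $\F_Q$ on at most $kQ$ points. So the second fails with probability at most $kQ^2(eQ^3)^{2k}2^{kQ}Q^{-kQ/4}$. Both bounds tend to $0$ as $Q\to\infty$, uniformly in $k\geq1$.

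Fix such a $u_0$. The codewords within distance $\delta$ of $u_x$ are exactly $y-T_x$ for $y\in\F_Q$. At each $z$, one of them takes the value $u_x(z)$, so we let $B_z(X)=u_0(z)+Xu_1(z)$. Suppose some $\gamma$ had $|C(\gamma)|\ge kQ/4$. Then $\gamma_x+T_x$ would be constant for every $x$. Comparing coefficients of $Z$, the map $x\mapsto x^Q$ would agree on $\F_q$ with a polynomial of degree at most $1$, which is impossible as $Q<q$. So all close pairs are $\epsilon$-pretenders.
\end{proof}

\section{Sampling Outside the Box is Necessary}\label{sec:sep}

\begin{theorem}[Small lists do not imply proximity gaps]\label{thm:sep}
Let $Q\ge128$ be a prime power, $c\ge1$ an integer and $\alpha=Q^{-c}$. There is an $L=\exp(O(c^2\log^2Q))$ such that the following holds. Let $n=Q^m$ with $m\ge c+2$, let $d=2\alpha n/Q^2$, and let $q\ge2^{3nL}$ be a power of $Q$. Then there is an $\F_Q$-subspace $D\subset\F_q$ of size $n$ for which the code $V=\RS[\F_q,D,d]$ and the words $u_0=Z^{\alpha n}$, $u_1=Z^{\alpha n/Q}$ satisfy:
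\begin{enumerate}
\item $V$ is $(1-64\alpha/Q,\ L)$-list-decodable.
\item $\Delta(u_1,V)\ge1-\alpha/Q$, but $\Delta(u_x,V)\le1-\alpha$ for at least $(\alpha n)^c$ values of $x$.
\item For all answers $B_z$ of degree at most $1$, $\ \Pr_{x,z}[\Delta(u_x,V_{z,B_z(x)})\le1-\alpha]\le(2+2/\alpha)/q$.
\end{enumerate}
\end{theorem}

Fix $Q=128$ and let $m\to\infty$ for each $c$. It follows that no bound $O((nL)^C/q)$ with an absolute exponent $C$ holds without the sample. This is so even if the implied constant may depend on the rate, the slack in the radius and the loss in distance. Taking instead $c=\lfloor\sqrt m\rfloor$ gives $L=n^{O(1)}$ and $n^{\Omega(\sqrt{\log n})}$ exceptional values of $x$.

\subsection{List decoding on a generic subspace}

In this subsection $Q$ is any prime power, $K=\F_Q(t_1,\dots,t_m)$ is the field of rational functions, and $U$ is the $\F_Q$-span of $t_1,\dots,t_m$. Its size is $n=Q^m$.

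\begin{theorem}[Generic subspaces]\label{thm:generic}
Let $s=Q^j\le n$, let $\lambda$ be an integer with $64\le\lambda<s$, and let $1\le d\le(1-63/\lambda)\,n/s$. Set
\[
L=\left\lceil7\exp\big(2\lambda^2\ln^2(s/\lambda)\big)\right\rceil .
\]
Then for every word $w:U\to K$, fewer than $L$ polynomials in $K[Z]$ of degree less than $d$ agree with $w$ on at least $\lambda n/s$ points.
\end{theorem}

The idea is to shrink a random $j$-dimensional subspace of $U$ to a point, so that $U$ collapses into $n/s$ clusters. A typical polynomial in the list has about $\lambda$ agreements in each cluster. Two given polynomials need not share one, but chains of shared agreements link most of the list. We show that this forces a typical difference of two polynomials to vanish at almost every cluster.

We need two combinatorial lemmas. The first is a form of the conditioning argument of Raghavendra and Tan~\cite{RT}. Given sets $S_i\subseteq U$ and an index set $I$, let $\cov_I(a,a')$ be the covariance of the events $a\in S_i$ and $a'\in S_i$ for uniform $i\in I$.

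\begin{lemma}\label{lem:pin}
Let $S_1,\dots,S_L\subseteq U$ have size exactly $\theta n$, where $0<\theta<1$, and let $\lambda>0$. There is a set $I\subseteq[L]$ with $|I|\ge L\exp(-2\lambda^2\ln^2(1/\theta))$ and
\[
\sum_{a,a'\in U}|\cov_I(a,a')|\le(\theta n)^2/\lambda .
\]
\end{lemma}
\begin{proof}
For nonempty $I$, draw $i\in I$ uniformly, and then $a,a'\in S_i$ uniformly and independently. Let $\Ent_I\in[\ln\theta n,\ln n]$ be the entropy of $a$. Put $\omega=1/(2\lambda^2\ln(1/\theta))$, and choose $I$ to maximize $\omega\ln|I|-\Ent_I$. Comparison with $[L]$ gives $\omega\ln(L/|I|)\le\ln(1/\theta)$, which is the bound on $|I|$.

Conditioned on $a$, the index $i$ is uniform in $I_a=\{i\in I\mid a\in S_i\}$. Computing the mutual information of $i$ and $a$ in two ways,
\[
\ln|I|-\E_a[\ln|I_a|]=\Ent_I-\ln\theta n\le\ln(1/\theta).
\]
The mutual information of $a$ and $a'$ is $\Ent_I-\E_a[\Ent_{I_a}]$. By the maximality of $I$, it is at most $\omega\ln(1/\theta)=1/(2\lambda^2)$. By Pinsker's inequality, the law of $(a,a')$ is within $\ell_1$-distance $1/\lambda$ of the product of its marginals. That distance equals $\sum|\cov_I(a,a')|/(\theta n)^2$.
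\end{proof}

A graph is a \emph{cograph} if every set of at least two vertices can be split into two nonempty parts with either all edges or no edges between them. The second lemma is folklore.

\begin{lemma}\label{lem:cograph}
If a cograph on $N$ vertices has no complete bipartite subgraph with both sides larger than $\tau$, then it has at most $3\tau N$ edges.
\end{lemma}
\begin{proof}
The hypotheses pass to induced subgraphs, so it suffices to find a vertex of degree at most $3\tau$. Start with $J$ equal to the vertex set and $J'=\emptyset$. Repeatedly split $J$ and keep the larger part as the new $J$. When the two parts are completely joined, add the smaller one, which has size at most $\tau$, to $J'$. At all times, the neighbours outside $J$ of any vertex of $J$ are exactly $J'$. Stop as soon as $|J|=1$ or $|J'|>\tau$. Then $|J'|\le2\tau$, and in the second case $|J|\le\tau$. So a vertex of $J$ has degree at most $3\tau$.
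\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Suppose that distinct polynomials $P_1,\dots,P_L$ agree with $w$ on sets $S_1,\dots,S_L$ of size exactly $\theta n$, where $\theta=\lambda/s$. Take $I$ from Lemma~\ref{lem:pin}, so $|I|\ge7$. Let $f(a)=\Pr_{i\in I}[a\in S_i]$.

\emph{Choosing the clusters.} For $T\subseteq U$ put
\[
\phi_T=\sum_{a\in T}f(a),\qquad v_T=\sum_{a,a'\in T}|\cov_I(a,a')| .
\]
Let $\beta_T\in[0,1/2]$ be the largest number for which there are disjoint $I_1,I_2\subseteq I$, each of size $\beta_T|I|$, with $S_i\cap S_{i'}\cap T=\emptyset$ for all $i\in I_1$ and $i'\in I_2$.

Given such $I_1,I_2$, let $T_1=T\cap\bigcup_{i\in I_1}S_i$ and $T_2=T\setminus T_1$. As functions of $i\in I$, $|S_i\cap T_1|$ vanishes on $I_2$ and $|S_i\cap T_2|$ vanishes on $I_1$. Their variances are therefore at least $\beta_T\phi_{T_1}^2$ and $\beta_T\phi_{T_2}^2$. The two variances add up to at most $v_T$, so $\beta_T\phi_T^2\le2v_T$. Hence
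\begin{equation}\label{eq:beta}
\beta_T\lambda^2\le2\beta_T\phi_T^2+2\beta_T(\phi_T-\lambda)^2\le4v_T+(\phi_T-\lambda)^2 .
\end{equation}
Now let $T$ be a uniformly random affine subspace of $U$ of dimension $j$. It contains a given point with probability $s/n$, and two given distinct points with probability at most $(s/n)^2$. Using $\sum_af(a)=\theta n$ and $\cov_I(a,a)\le f(a)\le1$, we get
\[
\E[\phi_T]=\lambda,\qquad\Var[\phi_T]\le\lambda,\qquad\E[v_T]\le\lambda+(s/n)^2(\theta n)^2/\lambda=2\lambda .
\]
By \eqref{eq:beta}, $\E[\beta_T]\le9/\lambda$. Fix a $j$-dimensional linear subspace $U'$ such that the average of $\beta_T$ over its $n/s$ cosets $T$ is at most $9/\lambda$.

\emph{Collapsing the clusters.} After an $\F_Q$-linear change of variables, $U'$ is spanned by $t_1,\dots,t_j$. Let $\nu$ be the valuation of $K$ that assigns to a nonzero polynomial in $t_1,\dots,t_m$ the lowest total degree in $t_1,\dots,t_j$ of its monomials. All elements of $U$ have $\nu\ge0$. Two of them have the same image in the residue field exactly when they lie in the same coset of $U'$. Write $\zeta_T$ for the image of the coset $T$.

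For nonzero $F\in K[Z]$, let $\nu(F)$ be the least valuation of a coefficient, and let $[F]$ be the reduction of $t_1^{-\nu(F)}F$ to the residue field. It is nonzero and has degree at most $\deg F$. If $F$ has a root in $T$ then $[F](\zeta_T)=0$.

For each coset $T$, define a graph $G_T$ on $I$ by joining $i\neq i'$ when $[P_i-P_{i'}](\zeta_T)\ne0$. Adjacent indices satisfy $S_i\cap S_{i'}\cap T=\emptyset$. So $G_T$ has no complete bipartite subgraph with both sides larger than $\beta_T|I|$.

We claim that $G_T$ is a cograph. Let $J\subseteq I$ have at least two elements, and fix $i_0\in J$. Let $e$ be the least value of $\nu(P_i-P_{i_0})$ over $i\in J\setminus\{i_0\}$, and let $F_i$ be the reduction of $t_1^{-e}(P_i-P_{i_0})$. Then $F_{i_0}=0$, some $F_i$ is nonzero, and $[P_i-P_{i'}]=F_i-F_{i'}$ whenever $F_i\ne F_{i'}$. If some $F_i(\zeta_T)$ is nonzero, split $J$ according to whether $F_i(\zeta_T)=0$; all edges between the parts are present. Otherwise split $J$ according to whether $F_i=0$; no edge between the parts is present. This proves the claim.

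By Lemma~\ref{lem:cograph}, the fraction of pairs that are adjacent in $G_T$ is at most $6\beta_T|I|/(|I|-1)\le7\beta_T$. Its average over $T$ is at most $63/\lambda$. So some pair $i\ne i'$ is non-adjacent for at least $(1-63/\lambda)n/s\ge d$ cosets. Then $[P_i-P_{i'}]$ is a nonzero polynomial of degree less than $d$ with $d$ distinct roots, a contradiction.
\end{proof}

For a finite $\F_Q$-subspace $W$ of a field, let $\Pi_W(Z)=\prod_{a\in W}(Z-a)$. Only the monomials $Z^{Q^i}$ occur in it.

\begin{remark}
For large $Q$ and $\lambda=Q$, the bound on $d$ is sharp up to a factor $1+O(1/Q)$. Indeed, over a perfect field each subspace $W$ of size $Qn/s$ gives $\Pi_W/\Pi_W'(0)=Z-P_W^Q$ with $\deg P_W=n/s$. All these polynomials $P_W$ agree with the word $a\mapsto a^{1/Q}$ on $Qn/s$ points.
\end{remark}

\subsection{Proof of the separation}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
We use Theorem~\ref{thm:generic} with $s=Q^{c+1}$ and $\lambda=64$, and take its $L$. This is allowed because $d=2n/(sQ)\le n/(64s)$. The domain $D$ will be the image of $U$ under a substitution $t\mapsto\tau\in\F_q^m$. We list nonzero polynomials in $t$ that must not vanish at $\tau$. The first are the $n-1$ nonzero elements of $U$, which ensure that $|D|=n$.

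\emph{Item 1.} For each of the at most $2^{nL}$ tuples of sets $S_1,\dots,S_L\subseteq U$ of size $64n/s$, consider the linear system
\[
P_i(a)=P_{i'}(a)\qquad(a\in S_i\cap S_{i'})
\]
in the $Ld$ coefficients of $P_1,\dots,P_L$. By Theorem~\ref{thm:generic}, every solution over $K$ has $P_i=P_{i'}$ for some $i\ne i'$. A vector space over an infinite field is not a finite union of proper subspaces, so one pair $i,i'$ works for all solutions. Adding the equations $P_i=P_{i'}$ therefore does not raise the rank. Put on our list a nonzero minor of the original system whose order equals this rank. Its degree is at most $Ln^2$. If it does not vanish at $\tau$, then the original system keeps its rank under the substitution, while the rank of the enlarged system cannot grow. So all solutions over $\F_q$ have $P_i=P_{i'}$, and Item~1 follows.

\emph{Item 2.} The degree of $u_1$ is $\alpha n/Q\ge d$, which gives $\Delta(u_1,V)\ge1-\alpha/Q$. There are at least $Q^{c(m-c)}=(\alpha n)^c$ subspaces $W\subset U$ of codimension $c$. For each of them,
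\[
\Pi_W=Z^{\alpha n}+x_WZ^{\alpha n/Q}+(\text{terms of degree at most }\alpha n/Q^2),
\]
where $x_W$ is a polynomial in $t$ of degree at most $n$. Thus $\Delta(u_x,V)\le1-\alpha$ for $x=x_W(\tau)$.

The polynomials $x_W$ are distinct. Given $W\ne W'$, change variables so that $t_1\in W$ and $W'\subseteq U_0:=\langle t_2,\dots,t_m\rangle$. Let $W_0=W\cap U_0$. The identity $\Pi_W=\Pi_{W_0}^Q-\Pi_{W_0}(t_1)^{Q-1}\Pi_{W_0}$ shows that $x_W$ involves $t_1$, whereas $x_{W'}$ does not. Put all the differences $x_W-x_{W'}$ on our list.

The product of the listed polynomials has degree at most $n+2^{nL}Ln^2+4^nn<q$. So there is a $\tau$ at which none of them vanishes.

\emph{Item 3.} Here the triple argument of~\cite{DEEP} suffices. Take $\delta=1-\alpha$ and $\epsilon=\alpha/2$. By Item~2, every close pair is an $\epsilon$-pretender. Distinct close pairs have distinct agreement sets: for equal $x$ because $A\ge d$, and for different $x$ because $u_1$ is far from $V$. So there are at most $2^n$ close pairs.

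Call $z$ bad if it is a root of a nonzero polynomial $(x_2-x_3)P_1+(x_3-x_1)P_2+(x_1-x_2)P_3$ formed from three close pairs $(x_i,P_i)$. There are at most $8^nn$ bad points, and they contribute at most $16^nn/q^2\le1/q$ to the probability. If $z$ is not bad, any collection of close pairs with distinct $x$ and $P(z)=B_z(x)$ lies on one codeword line. By Claim~\ref{clm:kappa} it has at most $1+2/\alpha$ members.
\end{proof}

\subsection{An example over small fields}

If we give up the constant slack and let the rate approach $1$, the error without the sample can be a constant. The line below is the standard one arising from subset sums.

\begin{lemma}\label{lem:small}
Let $n\ge4$, and let $q$ be a prime power with $8n^2\le q\le16n^2$. There is a set $D$ of size $n$ such that $V=\RS[\F_q,D,n-3]$ is $(2/n,\lceil\log_2q\rceil)$-list-decodable, and $\Delta(Z^{n-2}+xZ^{n-3},V)\le2/n$ for at least $q/100$ values of $x$, although $\Delta(Z^{n-3},V)\ge3/n$.
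\end{lemma}
\begin{proof}
Choose the points of $D$ independently and uniformly. They are distinct except with probability $1/16$. A given pair of points shares its sum with another pair with probability at most $1/16$. So, except with probability $1/8$, there are at least $\frac12\binom n2\ge q/100$ distinct sums $a+a'$. Each gives a different $x$, namely the second coefficient of $\prod_{y\in D\setminus\{a,a'\}}(Z-y)$.

The code has minimum distance $4$. In a list of size at least two, the error vectors therefore have disjoint supports $\{a,a'\}$ of size two. They share a nonzero syndrome $(s_0,s_1,s_2)$, of the form $s_j=ya^j+y'a'^j$, so each support satisfies $s_2-s_1(a+a')+s_0aa'=0$. The probability that some nonzero $s\in\F_q^3$ has $k$ disjoint such pairs is at most $q^3(n^2/2)^k(2/q)^k\le q^38^{-k}$. This is at most $1/8$ for $k=\lceil\log_2q\rceil+1$.
\end{proof}

With one sample, Theorem~\ref{thm:main} bounds the error on this code by $O(\log n/\sqrt n)$.

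\paragraph{Discussion}
Two questions remain. We do not know whether a single sample always gives error $\poly(n,L)/q$. We also do not know whether Theorem~\ref{thm:sep} holds over fields of polynomial size.

\section{\DFRI}\label{sec:fri}

We recall the protocol of \cite[Section~5]{DEEP}. Let $D_0,\dots,D_r\subseteq\F_q$ with $|D_0|=n$, and let $\psi_i$ be a quadratic polynomial that maps $D_i$ two-to-one onto $D_{i+1}$. Let $d_i=3\cdot2^{r-i}-2$, so that $d_r=1$ and $d_i/2=d_{i+1}+1$. A function $f_i:D_i\to\F_q$ can be written uniquely as
\[
f_i(a)=u^{(i)}_0(\psi_i(a))+a\cdot u^{(i)}_1(\psi_i(a)),\qquad u_0^{(i)},u_1^{(i)}:D_{i+1}\to\F_q .
\]
The input is $f_0$. In round $i=0,\dots,r-1$ of the \textsf{COMMIT} phase, the verifier sends a random $z_i\in\F_q$, the prover sends $B_i(X)$ of degree at most $1$, the verifier sends a random $x_i\in\F_q$, and the prover sends $f_{i+1}$. At the end the prover sends a constant. One repetition of the \textsf{QUERY} phase picks $a_0\in D_0$ at random and sets $a_{i+1}=\psi_i(a_i)$. It checks that $f_r(a_r)$ equals the constant, and that for each $i$,
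\begin{equation}\label{eq:check}
u^{(i)}_{x_i}(a_{i+1})=(a_{i+1}-z_i)\,f_{i+1}(a_{i+1})+B_i(x_i).
\end{equation}

\begin{theorem}[\DFRI\ soundness]
Suppose that $\RS[\F_q,D_0,d_0]$ is $(\delta,L)$-list-decodable, and that $f_0$ is at distance more than $\delta$ from it. For every prover, the verifier with $k$ repetitions accepts with probability at most
\[
172L\sqrt{d_0/q}+2n/q+(1-\delta)^k .
\]
\end{theorem}

Compared with \cite[Theorem~5.5]{DEEP}, the cube root becomes a square root, and there is no factor of $r$ and no loss in $\delta$. The deduction from mutual correlated agreement is standard; cf.~\cite{WHIR}.

\begin{proof}
Let $V_i=\RS[\F_q,D_{i+1},d_i/2]$. Since $2^id_i\le d_0$, its rate is at most $d_0/n$, and composition with $\psi_i\circ\dots\circ\psi_0$ embeds it in $\RS[\F_q,D_0,d_0]$. This composition preserves relative distance between words, so $V_i$ is $(\delta,L)$-list-decodable.

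Call round $i$ bad if the words $u^{(i)}_0,u^{(i)}_1$ have a $0$-pretender $(x_i,P)$, with respect to $V_i$, such that $P(z_i)=B_i(x_i)$. Apply Theorem~\ref{thm:main} conditioned on the earlier rounds, with $\kappa\le|D_{i+1}|$. Some round is bad with probability at most
\[
\sum_{i\ge1}\left(71L\sqrt{\frac{d_0}{2^iq}}+\frac{2n}{2^iq}\right)\le172L\sqrt{d_0/q}+2n/q .
\]
Suppose that no round is bad, and that one repetition accepts with probability at least $1-\delta$. Let $S_i\subseteq D_i$ be the set of $a_i$ from which the checks of rounds $i,\dots,r-1$ and the final check all pass. Each $S_i$ has density at least $1-\delta$. For $i<r$ it is a union of fibres of $\psi_i$, and $\psi_i(S_i)\subseteq S_{i+1}$.

We show by downward induction that $f_i$ agrees on $S_i$ with a polynomial $F_i$ of degree less than $d_i$. This is clear for $i=r$. Given $F_{i+1}$, let $P=(Z-z_i)F_{i+1}+B_i(x_i)\in V_i$. By \eqref{eq:check}, $P$ agrees with $u^{(i)}_{x_i}$ on $\psi_i(S_i)$, so $(x_i,P)$ is close. Since $P(z_i)=B_i(x_i)$ and the round is not bad, $u^{(i)}_0$ and $u^{(i)}_1$ agree on $\psi_i(S_i)$ with some $P_0,P_1\in V_i$. Take $F_i=P_0\circ\psi_i+Z\cdot(P_1\circ\psi_i)$.

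The case $i=0$ contradicts the assumption on $f_0$. So when no round is bad, each repetition accepts with probability less than $1-\delta$.
\end{proof}

\begin{thebibliography}{BCHKS25}
\small
\bibitem[ABF26]{ABF} G.~Arnon, D.~Boneh, G.~Fenzi. Open problems in list decoding and correlated agreement. ePrint 2026/680.
\bibitem[ACFY25]{WHIR} G.~Arnon, A.~Chiesa, G.~Fenzi, E.~Yogev. WHIR: Reed--Solomon proximity testing with super-fast verification. EUROCRYPT 2025.
\bibitem[AGG26]{AGG} O.~Alrabiah, R.~Goyal, V.~Guruswami. Combinatorial limitations of list-decoding Reed-Solomon codes. arXiv:2611.07607.
\bibitem[AS03]{AS} S.~Arora, M.~Sudan. Improved low-degree testing and its applications. \emph{Combinatorica} 23, 2003.
\bibitem[BBHR18]{FRI} E.~Ben-Sasson, I.~Bentov, Y.~Horesh, M.~Riabzev. Fast Reed-Solomon interactive oracle proofs of proximity. ICALP 2018.
\bibitem[BCHKS25]{BCHKS} E.~Ben-Sasson, D.~Carmon, U.~Hab\"ock, S.~Kopparty, S.~Saraf. On proximity gaps for Reed--Solomon codes. ECCC TR25-169.
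\bibitem[BCIKS20]{BCIKS} E.~Ben-Sasson, D.~Carmon, Y.~Ishai, S.~Kopparty, S.~Saraf. Proximity gaps for Reed--Solomon codes. FOCS 2020.
\bibitem[BCPZZ26]{BCPZZ} J.~Brakensiek, Y.~Chen, A.~Putterman, Z.~Zhang, K.~Z.~Zheng. Algorithmic list decoding of Reed-Solomon codes up to capacity. arXiv:2609.08005.
\bibitem[BG26]{BG} Bloemen, Garreta. The BEEP reductions, 2026. Cited as described in~\cite{YZ}.
\bibitem[BGKS19]{DEEP} E.~Ben-Sasson, L.~Goldberg, S.~Kopparty, S.~Saraf. DEEP-FRI: Sampling outside the box improves soundness. arXiv:1903.12243.
\bibitem[BKR10]{BKR} E.~Ben-Sasson, S.~Kopparty, J.~Radhakrishnan. Subspace polynomials and limits to list decoding of Reed--Solomon codes. \emph{IEEE Trans. Inf. Theory} 56, 2010.
\bibitem[CCFGL26]{ListFold} I.~Cascudo, D.~Cozzo, D.~Fiore, A.~Guimar\~aes, A.~Li. ListFold: Field-agnostic polynomial commitment with improved mutual correlated agreement. arXiv:2612.20259.
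\bibitem[CS25]{CS} E.~Crites, A.~Stewart. On Reed--Solomon proximity gaps conjectures. ePrint 2025/2046.
\bibitem[DKT26]{DKT} Dao et al., 2026, Theorem~5.12. Cited as described in~\cite{LXYZ}.
\bibitem[GCXK25]{GCXK} Y.~Gao, D.~Cai, Y.~Xu, H.~Kan. From list-decodability to proximity gaps. ePrint, 2025.
\bibitem[GG25]{GG} R.~Goyal, V.~Guruswami. Optimal proximity gaps for subspace-design codes and (random) Reed-Solomon codes. ECCC TR25-166.
\bibitem[GK10]{GK} L.~Guth, N.~H.~Katz. Algebraic methods in discrete analogs of the Kakeya problem. \emph{Adv. Math.} 225, 2010.
\bibitem[Hab25]{Hab} U.~Hab\"ock. A note on mutual correlated agreement for Reed-Solomon codes. ePrint 2025/2110.
\bibitem[HKS26]{HKS} P.~Harsha, M.~Kumar, R.~Saptharishi. Reed-Solomon codes at capacity: Algorithmic list-decoding and proximity gaps. arXiv:2610.08610.
\bibitem[Jer26]{Jer} F.~G.~Jeronimo. Algorithmic list decoding at capacity and optimal proximity gaps for Reed-Solomon codes. arXiv:2609.05870.
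\bibitem[LXYZ26]{LXYZ} S.~Li, C.~Xing, C.~Yuan, R.~Zhu. On proximity gaps for one-point algebraic geometric codes. arXiv:2610.39256.
\bibitem[RT12]{RT} P.~Raghavendra, N.~Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. SODA 2012.
\bibitem[YZ26]{YZ} C.~Yuan, R.~Zhu. Explicit Reed-Solomon codes over prime fields of linear size for list decoding up to capacity. arXiv:2612.20746.
\bibitem[Zhu26]{Zhu} M.~Zhu. Superpolynomial lists for Reed-Solomon codes over binary extension fields. arXiv:2610.15815.
\end{thebibliography}

\end{document}
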